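\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\term}[1]{{\textit{\textbf{#1}}}}

\numberwithin{equation}{section}

\def\iA{\mathfrak A}
\def\iS{\mathfrak S}
\def\iL{\mathcal L}
\def\iM{\mathcal M}
\def\iN{\mathcal N}
\def\n{{}^{(n)}}

\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\Range}{Range}
\DeclareMathOperator{\Lat}{Lat}

\begin{document}

\baselineskip=18pt

\title[Strictly semi-transitive algebras]
      {A short proof of the structure theorem\\
       for strictly semi-transitive algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


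\begin{abstract}
  Rosenthal and Troitsky proved that the invariant linear subspaces of
  a norm-closed strictly semi-transitive algebra of operators on a
  Banach space are closed, and are well ordered by reverse inclusion.
  We obtain this from one application of the Baire Category Theorem to
  pairs of vectors, followed by the usual series from the proof of the
  Open Mapping Theorem. The argument works for linear spaces of
  operators as well as for algebras. We also give a short proof of
  their theorem that a non-zero algebra on a complex Banach space
  without non-trivial invariant injective operator ranges is WOT-dense.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a non-zero Banach space over the real or complex field, and
let $\iL(X)$ be the algebra of bounded operators on it. The closed unit
ball of a normed space $E$ is written~$B_E$. Let $\iS$ be a linear
subspace of $\iL(X)$. The \term{orbit} of $x\in X$ is
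$\iS x=\{Ax\mid A\in\iS\}$. The vector $x$ is \term{cyclic} if its
orbit is dense, and \term{strictly cyclic} if its orbit is all of~$X$.
When this holds for each $x\neq 0$, one calls $\iS$ \term{transitive}
or \term{strictly transitive}, respectively. Linear subspaces are not
assumed to be closed, and algebras are not assumed to be unital. The
closed $\iS$-invariant subspaces of $X$ form the lattice $\Lat\iS$.
Finally, $\iS$ is \term{strictly semi-transitive} if
\begin{displaymath}
  y\in\iS x\quad\text{or}\quad x\in\iS y
  \qquad\text{for all }x,y\in X.
\end{displaymath}
Since $0\in\iS$, it makes no difference whether $x$ and $y$ are
required to be non-zero.

The last notion is due to Rosenthal and Troitsky~\cite{RT:05}. Their
main theorem says that if $\iA$ is a strictly semi-transitive algebra,
then $\Lat\iA$ is well ordered by reverse inclusion, and that if $\iA$
is also norm-closed, then each invariant linear subspace is closed and
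is an orbit. Consequently, in the complex case, a transitive strictly
semi-transitive algebra is WOT-dense in $\iL(X)$. Related automatic
closure theorems for CSL-algebras appear
in~\cite{Hopenwasser:01,Donsig:01}. Semi-transitive linear spaces were
studied later. A cyclic vector for such a space of matrices is found
in~\cite{LAW:06}, and Radjavi and Troitsky~\cite{RT:09} use category to
find dense orbits in separable spaces.

The proof in~\cite{RT:05}, which is the only one known to us,
constructs two vectors whose distances to an increasing sequence of
convex sets have an oscillating ratio. This takes a result on
semi-embeddings, a lemma on neighborhoods of convex sets, and the
construction of two residual sets. The oscillation argument is then
run twice, for orbits and for chains, and the two conclusions are
combined to handle arbitrary invariant subspaces. In
Section~\ref{sec:sst} we treat an arbitrary invariant subspace at once,
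and none of these constructions is needed. The idea is to apply Baire's
theorem to \emph{pairs} of vectors, where the two alternatives in the
definition differ only by an exchange of coordinates. We keep
from~\cite{RT:05} the use of the Open Mapping Lemma for the map
$A\mapsto Ax$. The last step, in which a dense invariant subspace meets
an open set of strictly cyclic vectors, is familiar from the theory of
strictly cyclic algebras; see~\cite{Lambert:71} and
\cite[Corollaries~2.4 and~2.5]{RT:05}.

A second theorem of~\cite{RT:05} extends to complex Banach spaces the
density theorem of Foia{\c{s}}~\cite{Foias:72} for algebras without
invariant operator ranges. It is proved there through a refinement of
Arveson's graph lemma~\cite{Arveson:67}. In Section~\ref{sec:op-ran} we
prove it directly, by adapting the classical argument for submodules of
a finite power of a simple module. This also gives the theorem of
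Yood~\cite{Yood:49} and Rickart~\cite{Rickart:50} on strictly
transitive algebras, so the paper relies only on textbook functional
analysis.

\section{Preliminaries}

Apart from Baire's theorem, the structure theorem requires only the
following standard half of the proof of the Open Mapping Theorem.

\begin{lemma}[Open Mapping Lemma]\label{l:open}
  Let $T\colon E\to Y$ be a bounded operator between Banach spaces. If
  $\overline{T(nB_E)}$ has an interior point for some~$n$, then $T$ is
  onto.
\end{lemma}

\begin{proof}
  Taking differences, we see that $\overline{T(2nB_E)}$ is a
  neighborhood of zero. By scaling, there is $C>0$ such that each
  $y\in Y$ admits $e\in E$ with $\norm{e}\leq C\norm{y}$ and
  $\norm{y-Te}\leq\frac12\norm{y}$. Start from any $y_0\in Y$, choose
  such an $e_k$ for~$y_k$, and put $y_{k+1}=y_k-Te_k$. Then
  $\norm{y_k}\leq 2^{-k}\norm{y_0}$ and
  $\norm{e_k}\leq 2^{-k}C\norm{y_0}$. Hence $\sum_{k\geq 0}e_k$
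  converges, and $T$ maps its sum to~$y_0$.
\end{proof}

\section{The structure of strictly semi-transitive algebras}
\label{sec:sst}

All the results of this section come from the next theorem.

\begin{theorem}\label{t:main}
  Let $\iS$ be a norm-closed strictly semi-transitive linear subspace
  of $\iL(X)$. Then every $\iS$-invariant linear subspace $L$ of $X$ is
  closed, and $L=\iS x$ for some $x\in L$.
\end{theorem}

\begin{proof}
  The Banach space $Y=\overline{L}$ is $\iS$-invariant. For $n\geq 1$
  put
  \begin{displaymath}
    G_n=\bigl\{(u,Au)\mid u\in Y,\ A\in\iS,\ \norm{A}\leq n\bigr\}
    \subseteq Y\times Y.
  \end{displaymath}
  By strict semi-transitivity, $Y\times Y$ is covered by the sets $G_n$
  and their images under the homeomorphism $(u,v)\mapsto(v,u)$. By
  Baire's theorem, the sets $G_n$ cannot all be nowhere dense. So
  $U\times V\subseteq\overline{G_n}$ for some $n$ and some non-empty
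  open subsets $U$ and $V$ of~$Y$.

  Since $L$ is dense in~$Y$, we can fix $x\in L\cap U$. Given $v\in V$,
  take $u_k\in Y$ and $A_k\in nB_{\iS}$ with $(u_k,A_ku_k)\to(x,v)$.
  Then
  \begin{displaymath}
    \norm{A_kx-v}\leq n\norm{x-u_k}+\norm{A_ku_k-v}\to 0.
  \end{displaymath}
  Thus the operator $T\colon\iS\to Y$ given by $T(A)=Ax$ satisfies
  $V\subseteq\overline{T(nB_{\iS})}$, and it is onto by
  Lemma~\ref{l:open}. Therefore $Y=\iS x\subseteq L\subseteq Y$.
\end{proof}

For unital algebras this is \cite[Corollary~3.9]{RT:05}. We now read
off Theorems~3.6--3.8 and Corollary~3.10 of that paper.

\begin{corollary}\label{c:well}
  Let $\iA$ be a strictly semi-transitive algebra, not necessarily
  closed. Then each non-empty subset of $\Lat\iA$ has a greatest
  element. In other words, $\Lat\iA$ is totally and well ordered by
  reverse inclusion.
\end{corollary}

\begin{proof}
  Passing to the norm closure does not change $\Lat\iA$, so assume that
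  $\iA$ is norm-closed. Any $Y,Z\in\Lat\iA$ are comparable: if
  $y\in Y\setminus Z$, then for each $z\in Z$ we have $y\notin\iA z$,
  whence $z\in\iA y\subseteq Y$. So the union $L$ of a non-empty family
  $\mathcal W\subseteq\Lat\iA$ is an invariant linear subspace. By
  Theorem~\ref{t:main}, $L=\iA x$ with $x\in L$. Any member of
  $\mathcal W$ containing $x$ contains~$L$, and so is the greatest
  member.
\end{proof}

\begin{corollary}\label{c:orbits}
  Let $\iA$ be a norm-closed strictly semi-transitive algebra. Then all
  its orbits are closed. The vectors which are not strictly cyclic form
  a proper closed subspace of~$X$; in particular, the strictly cyclic
  vectors form a residual set.
\end{corollary}

\begin{proof}
  Orbits of an algebra are invariant linear subspaces, so they are
  closed by Theorem~\ref{t:main}. Let $Z$ be the greatest element of
  $\Lat\iA\setminus\{X\}$. No vector of $Z$ is strictly cyclic. Strict
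  semi-transitivity, applied to the pair $(x,x)$, gives $x\in\iA x$. So
  if $x\notin Z$, then $\iA x$ is a member of $\Lat\iA$ not contained
  in~$Z$, and $\iA x=X$.
\end{proof}

\begin{corollary}\label{c:dense}
  If $X$ is complex, then every transitive strictly semi-transitive
  subalgebra $\iA$ of $\iL(X)$ is WOT-dense.
\end{corollary}

\begin{proof}
  The orbit of a non-zero vector under the norm closure
  $\overline{\iA}$ is dense, and it is closed by
  Corollary~\ref{c:orbits}. Thus $\overline{\iA}$ is strictly
  transitive. By the Yood--Rickart theorem, proved as part of
  Corollary~\ref{c:foias} below, $\overline{\iA}$ is WOT-dense. Hence
  so is~$\iA$.
\end{proof}

\section{Operator ranges in Banach spaces}
\label{sec:op-ran}

In this section, which is independent of the preceding two, $X$ is
complex and $\iA$ is a subalgebra of $\iL(X)$. For $A\in\iL(X)$ let
$A\n$ act on $X^n$ by applying $A$ to each coordinate, and put
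$\iA\n=\{A\n\mid A\in\iA\}$. The algebra $\iA$ is
\term{$n$-transitive} if the orbit under $\iA\n$ of each linearly
independent $n$-tuple is dense in~$X^n$.

\begin{definition}[\cite{RT:05}]
  An \term{injective operator range of order~$n$} is the range of a
  one-to-one bounded operator from a closed subspace of $X^n$ into~$X$.
  It is \term{non-trivial} if it is neither $\{0\}$ nor~$X$.
\end{definition}

Since $X$ embeds in $X^n$, closed subspaces of $X$ and ranges of
one-to-one members of $\iL(X)$ are injective operator ranges of every
order. The following is \cite[Theorem~4.2]{RT:05}.

\begin{theorem}\label{t:ranges}
  Let $n\geq 1$. If $\iA\neq\{0\}$ has no non-trivial invariant
  injective operator range of order~$n$, then $\iA$ is $n$-transitive.
\end{theorem}

\begin{remark}
  The condition $\iA\neq\{0\}$ follows from the other hypothesis when
  $\dim X\geq 2$. It serves only to exclude the zero algebra on a
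  one-dimensional space, for which the conclusion fails.
\end{remark}

For $c\in\mathbb C^n$ and $x\in X$ write $c\otimes x=(c_1x,\dots,c_nx)$,
and let $c\otimes X=\{c\otimes x\mid x\in X\}$. The proof of the theorem
rests on one lemma.

\begin{lemma}\label{l:line}
  Under the hypotheses of Theorem~\ref{t:ranges}, each non-zero
  $\iM\in\Lat\iA\n$ contains $c\otimes X$ for some non-zero
  $c\in\mathbb C^n$.
\end{lemma}

\begin{proof}
  We begin with Schur's argument. Let $T\in\iL(X)$ commute with~$\iA$,
  and let $\lambda\in\sigma(T)$. If $T\neq\lambda I$, then the proper
  closed invariant subspace $\Null(T-\lambda I)$ is zero. So
  $\Range(T-\lambda I)$ is a non-zero invariant injective operator
  range, and equals~$X$. This contradicts $\lambda\in\sigma(T)$. Thus
  only scalars commute with~$\iA$.

  Take a non-zero element of $\iM$ with as few non-zero coordinates as
  possible, and let $J$ be the set of indices of those coordinates. The
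  elements of $\iM$ vanishing outside $J$ form a non-zero subspace
  $\iN\in\Lat\iA\n$. The coordinate maps $P_i\colon\iN\to X$ satisfy
  $P_iA\n=AP_i$ on $\iN$ for all $A\in\iA$. Fix $j\in J$. By minimality
  $P_j$ is one-to-one, so its range is a non-zero invariant injective
  operator range of order~$n$. Hence $P_j$ is onto, and has a bounded
  inverse. Each $P_iP_j^{-1}$ commutes with~$\iA$, so
  $P_iP_j^{-1}=c_iI$ for a scalar~$c_i$. Then $c_j=1$ and
  $\iN=c\otimes X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ranges}]
  Let $\vec x=(x_1,\dots,x_n)$ be linearly independent, and let
  $\iM=\overline{\iA\n\vec x}$. The set
  $V=\{c\in\mathbb C^n\mid c\otimes X\subseteq\iM\}$ is a linear
  subspace of~$\mathbb C^n$. Choose an idempotent scalar matrix
  $Q=(q_{ij})$ with kernel~$V$. It acts on $X^n$ by matrix
  multiplication, as a bounded operator commuting with~$\iA\n$. The
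  columns of $I-Q$ lie in~$V$, so
  \begin{equation}\label{eq:columns}
    (I-Q)X^n\subseteq\iM.
  \end{equation}
  It follows that $Q\iM=\iM\cap\Null(I-Q)$, which belongs to
  $\Lat\iA\n$.

  If $Q\iM\neq\{0\}$, then Lemma~\ref{l:line} gives $c\neq 0$ with
  $c\otimes X\subseteq Q\iM\subseteq\iM$. Then $c\in V$, and
  $c\otimes x=Q(c\otimes x)=(Qc)\otimes x=0$ for all $x\in X$, which is
  absurd. Hence $Q\iM=\{0\}$, so that
  $A\bigl(\sum_jq_{ij}x_j\bigr)=0$ for all $i$ and all $A\in\iA$. The
  common null space of $\iA$ is a proper closed invariant subspace, so
  it is zero. Linear independence now gives $Q=0$, and $\iM=X^n$
  by~(\ref{eq:columns}).
\end{proof}

\begin{corollary}\label{c:foias}
  If $\iA\neq\{0\}$ has no non-trivial invariant injective operator
  range of any order, then $\iA$ is WOT-dense in $\iL(X)$. In
  particular, every strictly transitive algebra on a complex Banach
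  space is WOT-dense.
\end{corollary}

\begin{proof}
  By Theorem~\ref{t:ranges}, any $T\in\iL(X)$ can be approximated by
  members of $\iA$ on a basis of any given finite-dimensional subspace,
  and hence on any finite set. So $\iA$ is dense in the strong operator
  topology, and therefore in the weak one. A strictly transitive
  algebra is non-zero and has no invariant linear subspaces besides
  $\{0\}$ and~$X$, so it satisfies the hypothesis.
\end{proof}

\begin{thebibliography}{DHP01}

\bibitem[Arv67]{Arveson:67}
W.~B. Arveson.
\newblock A density theorem for operator algebras.
\newblock {\em Duke Math. J.}, 34:635--647, 1967.

\bibitem[DHP01]{Donsig:01}
A.~Donsig, A.~Hopenwasser, and D.~R. Pitts.
\newblock Automatic closure of invariant linear manifolds for operator
  algebras.
\newblock {\em Illinois J. Math.}, 45(3):787--802, 2001.

\bibitem[Foi72]{Foias:72}
C.~Foia{\c{s}}.
\newblock Invariant para-closed subspaces.
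\newblock {\em Indiana Univ. Math. J.}, 21:887--906, 1971/72.

\bibitem[Hop01]{Hopenwasser:01}
A.~Hopenwasser.
\newblock Invariant linear manifolds for {CSL}-algebras and nest algebras.
\newblock {\em Proc. Amer. Math. Soc.}, 129(2):389--395, 2001.

\bibitem[Lam71]{Lambert:71}
A.~Lambert.
\newblock Strictly cyclic operator algebras.
\newblock {\em Pacific J. Math.}, 39:717--726, 1971.

\bibitem[RaT09]{RT:09}
H.~Radjavi and V.~G. Troitsky.
\newblock Semitransitive spaces of operators.
\newblock {\em Linear Multilinear Algebra}, 57, 2009.

\bibitem[Ric50]{Rickart:50}
C.~E. Rickart.
\newblock The uniqueness of norm problem in {B}anach algebras.
\newblock {\em Ann. of Math. (2)}, 51:615--628, 1950.

\bibitem[RoT05]{RT:05}
H.~P. Rosenthal and V.~G. Troitsky.
\newblock Strictly semi-transitive operator algebras.
\newblock {\em J. Operator Theory}, 53(2):315--329, 2005.
\newblock Statement numbers refer to arXiv:math/0309014.

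\bibitem[SWG06]{LAW:06}
Semitransitivity Working Group at LAW'05, Bled.
\newblock Semitransitive subspaces of matrices.
\newblock {\em Electron. J. Linear Algebra}, 15, 2006.

\bibitem[Yood49]{Yood:49}
B.~Yood.
\newblock Additive groups and linear manifolds of transformations between
  {B}anach spaces.
\newblock {\em Amer. J. Math.}, 71:663--677, 1949.

\end{thebibliography}
\end{document}
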